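\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,framed,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\Z{{\mathbb{Z}}}
\def\Q{{\mathbb{Q}}}
\def\C{{\mathbb{C}}}
\def\P{{\mathbb{P}}}
\def\O{{\mathcal{O}}}
\newcommand{\CP}{\C\P^2}
\newcommand{\CPb}{\overline{\C\P^2}}

\title{Exotic rational blowdowns up to signature $-1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We obtain minimal symplectic exotic copies of $3\CP\#b^-\CPb$ for $b^-=6,5,4$ from a blown-up K3 surface by successive rational blowdowns of Wahl chains. The smallest value previously reached by rational blowdowns was $b^-=7$, due to Reyes and Urz\'ua. More generally, for all $n\geq 2$ and $2n\leq b^-\leq 8n$, we obtain an exotic $(2n-1)\CP\#b^-\CPb$ in this way from the elliptic surface $E(n)$. The construction is explicit and uses no computer search.
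\end{abstract}

\maketitle

\section{Introduction}\label{s1}

A smooth 4-manifold is called an exotic $b^+\CP\#b^-\CPb$ if it has the homeomorphism type of this connected sum and a different diffeomorphism type. One of the main tools for producing such manifolds is the rational blowdown of Fintushel--Stern \cite{FS97} and Park \cite{P97}, which replaces a neighborhood of a Wahl chain of spheres by a rational homology ball. It keeps $b^+$ and lowers $b^-$, and one would like to know how far it can lower $b^-$, starting from a standard complex surface. For $b^+=1$ this is \cite[Question 2]{BKS22}.

Reyes and Urz\'ua \cite{RU22} reached $(b^+,b^-)=(1,4)$ from a rational surface, and $(3,9)$, $(3,8)$, $(3,7)$ from a K3 surface; the cases $(3,b^-)$ with $10\leq b^-\leq 18$ are in \cite{RU21}. They left open whether one can go below $b^-=7$ when $b^+=3$. Earlier, Stipsicz--Szab\'o \cite{SS06} and Park \cite{P07} had obtained $(3,9)$ and $(3,8)$ by combining rational blowdowns with knot surgery. We lower the bound from $7$ to $4$.

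\begin{theorem}\label{main3}
For $b^-=6,5,4$, a sequence of rational blowdowns of Wahl chains turns a blow-up of a K3 surface into a minimal symplectic exotic $3\CP\#b^-\CPb$.
\end{theorem}

This is part of a statement that holds for every odd $b^+\geq 3$. Let $E(n)$ be the simply-connected elliptic surface with a section and $\chi(\O)=n$, so that $E(2)$ is a K3 surface.

\begin{theorem}\label{maingen}
Let $n\geq 2$ and $2n\leq b^-\leq 8n$. A sequence of rational blowdowns of Wahl chains turns a blow-up of $E(n)$ into a minimal symplectic exotic $(2n-1)\CP\#b^-\CPb$.
\end{theorem}

Thus we get every value of $K^2$ from $2n-1$ to $8n-1$, the last of which has signature $-1$. What is new is that rational blowdowns suffice. With fiber sums and Luttinger surgeries, exotic manifolds of signature $-1$ were constructed by Akhmedov and Park \cite{AP10}, and Baykur \cite{B26} has recently reached signature $0$ for all odd $b^+\geq 3$.

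The blowdowns take place in two rounds. The first round performs logarithmic transforms on $E(n)$. As in the work of Gompf and Mrowka \cite{GM93}, the tori involved need not be fibers of one elliptic fibration. The heart of the paper is the construction of a very negative symplectic sphere in the resulting manifold. For $b^-=4$ the statement is as follows; the general version is given by Propositions \ref{sympl} and \ref{logtr}.

\begin{theorem}\label{mainconf}
Logarithmic transforms of multiplicities $6$ and $10$ in two disjoint cusp neighborhoods of a K3 surface produce a simply-connected symplectic manifold which contains an $I_{16}$ fiber and an embedded symplectic $(-16)$-sphere. The sphere meets the fiber in exactly two points, both on the same component.
\end{theorem}

A few blow-ups turn this configuration into one long Wahl chain, which is blown down in the second round. Making a long chain out of an $I_k$ fiber and a very negative sphere is an idea from \cite{PSS05,SS06,P07}, where the sphere comes from the double node trick of \cite{FS06}. Our sphere is instead a bisection whose two sheets are capped off by parallel copies of the same discs, so that each disc is used twice.

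In contrast with \cite{RU22}, our chains are not disjoint chains of complex curves in one projective surface, and we make no claim about complex structures. We do not reach signature $0$, and we do not improve the case $b^+=1$. Remark \ref{limits} explains where the method stops.

\tableofcontents

\section{Bisections, Wahl chains and minimality}\label{s2}

We write $[e_1,\ldots,e_s]$ for a linear chain of spheres with self-intersections $-e_i$, and $2^m$ for $m$ consecutive entries equal to $2$. The \emph{Wahl chains} are those obtained from $[4]$ by iterating the operations
\begin{equation}\label{ops}
[e_1,\ldots,e_s]\mapsto[e_1+1,e_2,\ldots,e_s,2],\qquad [e_1,\ldots,e_s]\mapsto[2,e_1,\ldots,e_{s-1},e_s+1].
\end{equation}
The boundary of a neighborhood of a Wahl chain is a lens space, whose fundamental group is generated by the meridian of either end sphere. This group surjects onto the fundamental group of the rational ball that is glued in by the rational blowdown.

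Positive transverse intersections of symplectic surfaces can be made orthogonal \cite[Lemma 2.3]{G95}, and can then be blown up just as for complex curves. The rational blowdown of a Wahl chain of symplectic spheres meeting in this way is symplectic \cite{Sy01}.

\begin{definition}
Let $k\geq 4$ and $\delta\geq 0$. A \emph{$(k,\delta)$-configuration} in a closed symplectic 4-manifold $Z$ is a union $\Gamma=S\cup C\cup A_1\cup\dots\cup A_{k-1}$ of symplectic spheres, whose only singularities are positive transverse double points, such that:
\begin{itemize}
\item $C,A_1,\ldots,A_{k-1}$ are, in this cyclic order, the components of an $I_k$ fiber of an elliptic fibration with symplectic fibers, defined on an open subset of $Z$;
\item $S$ is immersed with $\delta$ double points, and its normal bundle has degree $-k+2\delta$;
\item $S$ meets $C$ in two points $s_+,s_-$, and is disjoint from the $A_i$.
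\end{itemize}
\end{definition}

Given such a configuration, we blow up the double points of $S$ and the point $s_-$. Then we blow up $k$ times over $C\cap A_{k-1}$, each time on the proper transform of $C$. Call the result $X$, and keep the same names for proper transforms. The last $k$ blow-ups create a chain of $(-2)$-spheres $G_1,\ldots,G_{k-1}$ attached to $A_{k-1}$, and a $(-1)$-sphere joining $G_{k-1}$ to $C$. The $2k$ spheres $S,C,A_1,\ldots,A_{k-1},G_1,\ldots,G_{k-1}$ form the chain
\begin{equation}\label{chain}
\mathcal W_k=[\,k+1,\ k+3,\ 2^{k-2},\ 3,\ 2^{k-1}\,].
\end{equation}
It is a Wahl chain: start from the Wahl chain $[k+3,2^{k-1}]$, apply the second operation in \eqref{ops} once, and then the first one $k-1$ times. Let $Y$ be its symplectic rational blowdown. Since we blew up $k+1+\delta$ times,
\begin{equation}\label{betti}
b^+(Y)=b^+(Z),\qquad b^-(Y)=b^-(Z)-(k-1-\delta).
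\end{equation}

We use the following facts on Seiberg--Witten basic classes when $b^+>1$. All classes are taken with rational coefficients. For the first three facts see \cite[\S 2.4 and Chapter 10]{GS99}.
\begin{enumerate}
\item A symplectic manifold has simple type, and its canonical class is basic.
\item If $\Sigma$ is an embedded surface of genus $g\geq 1$ with $\Sigma^2\geq 0$, then $|L\cdot\Sigma|+\Sigma^2\leq 2g-2$ for every basic class $L$.
\item The basic classes of a blow-up of a manifold of simple type are the classes $L+\sum\pm E_l$, where $L$ is basic and the $E_l$ are the total transforms of the exceptional spheres.
\item Let $Y$ be the rational blowdown of a Wahl chain in $X$, and identify $H^2(Y,\Q)$ with the orthogonal complement of the chain. Then every basic class of $Y$ is the orthogonal projection of a basic class of $X$.
\end{enumerate}
For (4), a spin$^c$ structure on the lens space that extends over the rational ball has correction term $0$. So it extends over the neighborhood of the chain with $c_1^2=-b_2$ \cite{OS03}, and the corresponding spin$^c$ structures on $X$ and $Y$ have the same invariant by \cite[\S 8]{FS97} and \cite{P97}.

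\begin{theorem}\label{min}
Let $Z$ contain a $(k,\delta)$-configuration, and assume $b^+(Z)>1$. Suppose that the basic classes of $Z$ span an isotropic subspace which is orthogonal to $C,A_1,\ldots,A_{k-1}$. Then $Y$ is minimal.
\end{theorem}

\begin{proof}
Put $p=k(k+2)$, and attach to each sphere $W$ of $\mathcal W_k$ a number $\lambda_W$ by
\[
\lambda_S=k+1,\qquad \lambda_C=1,\qquad \lambda_{A_i}=i+1,\qquad \lambda_{G_i}=k+i(k+1).
\]
If we add the value $p$ at both ends of the chain, these numbers satisfy $\lambda_{i-1}+\lambda_{i+1}=e_i\lambda_i$. By adjunction, this says that
\[
P=K_X+\sum_W\Big(1-\frac{\lambda_W}{p}\Big)W
\]
is orthogonal to the chain. Hence $P=K_Y$. The $(-1)$-spheres over a double point of $S$, over $s_-$, and over $C\cap A_{k-1}$ have intersection with $P$ equal to
\[
1-\frac{2(k+1)}{p},\qquad 1-\frac{k+2}{p},\qquad 1-\frac{k(k+1)}{p}
\]
respectively, and these numbers are positive. Each total transform $E_l$ is the sum of one of these spheres and some $G_i$. So $P\cdot E_l>0$.

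Let $L$ be a basic class of $Z$, and let $T$ be a smooth fiber near the $I_k$ fiber. By hypothesis $L\cdot T=K_Z\cdot T=0$. Smoothing the union of $S$ and many parallel copies of $T$ gives a connected symplectic surface $\Sigma$ of positive genus and positive square. Then (2) and the adjunction formula give $L\cdot\Sigma\leq K_Z\cdot\Sigma$, that is, $(L-K_Z)\cdot S\leq 0$. The class $L-K_Z$ is orthogonal to $K_X$ and to all the other spheres of the chain. Therefore $(L-K_Z)\cdot P\leq 0$.

By (3), every basic class of $X$ has the form $K_X+(L-K_Z)-2\sum_{l\in I}E_l$ for some set $I$. Its product with $P$ is thus at most $K_X\cdot P=P^2$. By (4), every basic class $L'$ of $Y$ satisfies $L'\cdot K_Y\leq K_Y^2$. If $Y$ contained a symplectic $(-1)$-sphere $E$, then $K_Y-2E$ would be basic by (1) and (3). But $(K_Y-2E)\cdot K_Y=K_Y^2+2$, a contradiction.
\end{proof}

\section{Construction of the configurations}\label{s3}

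Fix $n\geq 2$, $\delta\geq 0$, and positive integers $d_1,\ldots,d_n,k_1,\ldots,k_n$. Put $j=\sum d_i$ and $k=\sum k_i$. We assume that
\begin{equation}\label{data}
d_i,k_i\leq 9,\quad d_i+k_i\leq 12,\quad k=2(j+\delta),\quad \gcd(d_1,\ldots,d_n)=1,\quad d_1\text{ is odd}.
\end{equation}
We will build $Z$ from a piece $M$ with a circle action and from pieces $D_1,\ldots,D_n$ of rational elliptic surfaces.

\subsection*{A conic bundle with a bisection}
In the total space of $\O(k)\oplus\O(k)$ over $\P^1_\C$, consider the surface
\[
xy=(w_0^2-w_1^2)^k .
\]
Write $w=w_1/w_0$. The surface has two Du Val points of type $A_{k-1}$, over $w=\pm1$. Since $k$ is even, the involution
\[
\iota(w_0,w_1;x,y)=(w_0,-w_1;-x,-y)
\]
acts by $(x,y)\mapsto(-x,-y)$ on both invariant fibers, and so it is free. Let $\widehat V$ be the minimal resolution of the quotient. It maps to a sphere $B$ with coordinate $t=w^2$. The reduced fibers over $t\neq 1$ are copies of $\C^*$, and the fibers over $0$ and $\infty$ are double. We regard $B$ as an orbifold with points of order $2$ at $0$ and $\infty$. The fiber over $t=1$ is a reduced chain
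\[
C_+,\ A_1,\ldots,A_{k-1},\ C_-,
\]
where $C_+=\{x=0\}$ and $C_-=\{y=0\}$ are affine lines.

The group $\C^*$ acts on $\widehat V$ by $(x,y)\mapsto(\zeta^{-1}x,\zeta y)$. The unit circle fixes the $k$ nodes of the fiber over $1$, has stabilizer $\{\pm 1\}$ along the double fibers, and acts freely elsewhere.

Let $S_0\subset\widehat V$ be the image of the section
\[
x=(w_0-w_1)^k,\qquad y=(w_0+w_1)^k .
\]

\begin{lemma}\label{S0}
The curve $S_0$ is an immersed sphere transverse to all reduced fibers. It has exactly $k/2$ singular points. They are transverse double points, and they lie over distinct points of $B\setminus\{0,1,\infty\}$. The curve $S_0$ meets each of $C_+$, $C_-$ and the two reduced double fibers once, and it misses the $A_i$.
\end{lemma}

\begin{proof}
The section avoids the Du Val points. It meets its image under $\iota$ at the roots of $(w_0+w_1)^k+(w_0-w_1)^k$. These $k$ roots are simple, differ from $0,\infty,\pm1$, and are paired by $w\mapsto-w$. At $w=1$ the section has $x=0\neq y$, and at $w=-1$ it has $y=0\neq x$. The claims follow because the quotient map is unramified.
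\end{proof}

Choose $R$ so large that $S_0$ lies in the interior of the compact region
\[
\big|\,|y|^2-|x|^2\big|\leq R\,(|w_0|^2+|w_1|^2)^k
\]
of $\widehat V$. The general fiber of this region is an annulus.

Choose $j$ of the $j+\delta$ double points of $S_0$, and call their images in $B$ the \emph{marked points}. Take disjoint closed discs $B_1,\ldots,B_n\subset B\setminus\{1\}$ such that $B_i$ contains $d_i$ marked points in its interior, and no image of another double point. We require $0$ to be interior to $B_1$, and $\infty$ to be interior to $B_2$. Identify each $B_i$ with the unit disc by an orientation-preserving diffeomorphism, so that its marked points are equally spaced on the circle of radius $1/2$. For $i=1,2$ we take the coordinate near the center to be $t$ and $1/t$ respectively. Set
\[
q_1=2,\qquad q_2=\dots=q_n=1,
\]
so that $\gcd(q_i,d_i)=1$. Let $\varphi\colon B\to B$ be the identity outside the $B_i$. On $B_i$, let it rotate the circle of radius $r$ by an angle which is $2\pi q_i/d_i$ for $r\leq 3/4$, and decreases smoothly to $0$ before $r=1$.

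Remove small round open discs of equal radius around the marked points to get $B^\circ\subset B$. Let $V$ be the part of our compact region over $B^\circ$, and let $\partial_+V$, $\partial_-V$ be the parts of its boundary where $|y|^2-|x|^2$ attains its upper and lower bound. Both are Seifert circle bundles over $B^\circ$, with local model $(D^2\times S^1)/\pm1$ over $0$ and $\infty$. Rotations lift to this model, and $B^\circ$ has nonempty boundary. Hence $\varphi$ lifts to an equivariant diffeomorphism $\Phi\colon\partial_+V\to\partial_-V$. Define
\[
M=V/\Phi ,
\]
using the collars given by the $\C^*$-action.

The manifold $M$ has a circle action with $k$ fixed points. Its orbit space $N$ is the mapping torus of $\varphi|_{B^\circ}$, and the orbits with stabilizer $\{\pm1\}$ form two circles in $N$. The fibers of $V$ fit together into an oriented foliation of $M$, singular only at the fixed points. Since $\varphi$ is the identity near $t=1$, the foliation is there an elliptic fibration. It has an $I_k$ fiber with components $C=C_+\cup C_-$ and $A_1,\ldots,A_{k-1}$. Since $\varphi(0)=0$, the reduced fiber over $0$ closes up to a torus $f$, with $f^2=0$. The boundary of $M$ has one component $\partial_iM$ for each $B_i$.

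\subsection*{Capping off}
For each $i$ there is a rational elliptic surface $R_i$ with a fiber $I_{k_i}$ and $d_i$ disjoint sections. Indeed, for $3\leq k_i\leq 9$ take a smooth projective toric surface with $-K$ nef whose boundary cycle has $k_i$ components. For $k_i=1,2$ take the plane with a nodal cubic, or with a conic and a transverse line. The pencil spanned by this cycle and a general anticanonical curve has $\min(9,12-k_i)\geq d_i$ distinct base points, and we blow them up.

Over a small disc with coordinate $v$, a neighborhood $\nu(I_{k_i})$ of the fiber is the Tate curve, with smooth fibers $\C^*/v^{k_i\Z}$. The unit circle in $\C^*$ acts on it, with a solid torus as orbit space. It fixes the $k_i$ nodes and acts freely elsewhere. Each section has the form $v^lu(v)$ with $u(0)\neq 0$. After a smooth isotopy of the sections near this fiber, and after shrinking the disc, we may assume that the functions $u$ are constants with distinct absolute values, and that the sections have disjoint images in the orbit space. Let $D_i$ be the closure of $R_i\setminus\nu(I_{k_i})$.

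By a \emph{marked bundle} we mean a principal circle bundle over $S^1\times S^1$, together with lifts of $d$ disjoint circles which are graphs over the first factor. Its leaves are the preimages of the circles $\{\mathrm{pt}\}\times S^1$. The $d$ circles cut the torus into $d$ annuli, and over each annulus the bundle has a relative Euler number. The cyclic sequence of these numbers classifies the marked bundle up to isomorphisms which preserve the orientation and the oriented leaves.

The sections make $\partial\nu(I_{k_i})$ a marked bundle. The manifold $\partial_iM$ is one too, because $\varphi^{d_i}$ is the identity near the marked points of $B_i$. Its $d_i$ lifted circles are the boundaries of small discs in $\widehat V$ which pass through the removed double points and are transverse to the fibers.

\begin{lemma}\label{glue}
The lift $\Phi$ can be chosen so that $\partial_iM\cong\partial\nu(I_{k_i})$ as marked bundles for all $i$.
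\end{lemma}

\begin{proof}
There are $j$ relative Euler numbers on each side. Their sum on $\partial M$ is the sum of the local contributions of the $k$ fixed points. The two exceptional circles contribute nothing, since near each of them $M$ is equivariantly $S^1\times(D^2\times S^1)/\pm1$. Likewise, their sum on $\bigcup_i\partial\nu(I_{k_i})$ is the sum of the contributions of $\sum k_i=k$ fixed points. All these fixed points have weights $(1,-1)$ for the complex orientation. So the two sums agree.

We may multiply $\Phi$ by any map $B^\circ\to S^1$. Each of the $j$ annuli crosses the gluing locus once, over one of the $j$ boundary circles of $B^\circ$. Up to a common sign, its Euler number changes by the degree of the map on that circle. These degrees can be any integers with sum zero.
\end{proof}

Using these isomorphisms, define the closed oriented manifold
\[
Z=M\cup D_1\cup\dots\cup D_n .
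\]
The elliptic fibrations of the $D_i$ extend the singular foliation to $Z$.

\begin{lemma}\label{sphere}
The surface $S_0\cap M$ extends to an immersed sphere $S\subset Z$ which is positively transverse to the leaves, has $\delta$ positive double points, and has normal bundle of degree $-2j=-k+2\delta$.
\end{lemma}

\begin{proof}
The surface $S_0\cap M$ is an immersed sphere with $2j$ holes. Each removed double point gives two boundary circles, lying near the corresponding lifted circle $\gamma$. Trivialize the tangent planes of the leaves by the vector field $\xi$ of the circle action. The two branches of $S_0$ are transverse, so the two circles wind once around each other along the boundary of the removed disc. With the boundary orientation of $B^\circ$, the winding number is $-1$.

In $R_i$ the circle $\gamma$ bounds the disc $E\cap D_i$, where $E$ is one of the sections. The field $\xi$ trivializes the normal bundle of $E$ over the other disc $E\cap\nu(I_{k_i})$. Since $E^2=-1$, a nowhere zero normal field on $E\cap D_i$ has winding number $-1$ with respect to $\xi$ along the boundary of $E\cap\nu(I_{k_i})$. The two winding numbers agree. Hence our two circles bound two \emph{disjoint} parallel copies of $E\cap D_i$, transverse to the fibers.

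Adding these $2j$ discs gives $S$, with no new double points. The field $\xi$ is a nowhere zero normal field on $S\cap M$, and its extension over each disc has total index $E^2=-1$.
\end{proof}

\subsection*{The symplectic form}
The next proof adapts the argument of Thurston and Gompf for fibrations \cite[\S 10.2]{GS99} to our foliation, whose leaves need not be compact.

\begin{proposition}\label{sympl}
There is a symplectic form on $Z$ for which $\Gamma=S\cup C\cup A_1\cup\dots\cup A_{k-1}$ is a $(k,\delta)$-configuration.
\end{proposition}

\begin{proof}
Let $\Delta\subset Z$ be the union of $A_1,\ldots,A_{k-1}$, the critical points of the fibrations of the $D_i$, and the fiber components in the $D_i$ which miss $S$. It is compact and disjoint from $S$. On $Z\setminus\Delta$ the foliation is nonsingular, and every leaf meets $S$.

Choose an orbifold area form on $B$ which is rotationally symmetric on each $B_i$. It is $\varphi$-invariant, so its pull-back to $V$ descends to $M$. Extend it over each $D_i$ as the pull-back of an area form on the base disc. We get a closed 2-form $\alpha$ on $Z$. Outside $\Delta$, its kernel is the tangent plane of the leaves, and it is positive on positively transverse planes.

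Each connected component of $\Delta$ is a point or a Du Val configuration, and has a neighborhood lying in $\widehat V$ or in some $R_i$. On this neighborhood $\alpha$ is a semipositive $(1,1)$-form. The link of the component is a rational homology sphere, so a K\"ahler form on the neighborhood is exact near the link and can be cut off there. This gives a closed 2-form $\kappa$ on $Z$ which is K\"ahler on an open set $U\supset\Delta$.

Take an immersed tubular neighborhood of $S$ in $Z\setminus\Delta$ whose normal discs lie in leaves. Pushing forward a Thom form, we get a closed 2-form supported in $Z\setminus\Delta$ which is nonnegative on all leaves, and positive on them at the points of $S$. Any $z\in Z\setminus\Delta$ can be moved to a point of $S$ by the flow of a vector field which is tangent to the leaves and compactly supported in $Z\setminus\Delta$. Pulling back by this flow gives a closed form $\eta_z$, compactly supported in $Z\setminus\Delta$, which is nonnegative on all leaves and positive on the leaf at $z$.

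Since $Z\setminus U$ is compact, there are finitely many points $z$ and a constant $c>0$ such that $\beta=\kappa+c\sum\eta_z$ is positive on all leaves in $Z\setminus\Delta$. Moreover $\beta=\kappa$ on an open set $U_0$ with $\Delta\subset U_0\subset U$. Put $\omega=\alpha+s\beta$ with $s>0$. This form is K\"ahler on $U_0$. On the compact set $Z\setminus U_0$ we have $\alpha^2=0$ and $\alpha\wedge\beta>0$, so $\omega^2=2s\,\alpha\wedge\beta+s^2\beta^2>0$ for small $s$. The form $\omega$ is positive on the leaves and on the $A_i$. For small $s$ it is positive on $S$, because $\alpha$ is. The remaining conditions follow from Lemmas \ref{S0} and \ref{sphere}.
\end{proof}

\section{The manifold $Z$ as a rational blowdown}\label{s4}

Let $F$ be a smooth fiber of $E(1)$, and put $E^\circ=E(1)\setminus\nu(F)$. We recall the following facts.
\begin{itemize}
\item $E^\circ$ is simply-connected, and every orientation-preserving diffeomorphism of $\partial E^\circ$ extends over $E^\circ$ \cite[Theorem 8.3.11]{GS99}.
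\item A logarithmic transform of multiplicity $m\geq1$ on a smooth fiber in a cusp neighborhood depends only on $m$ \cite[\S 8.3]{GS99}. For $m\geq 2$ it can be performed inside that neighborhood, by blowing up $m-1$ times and rationally blowing down a chain $[m+2,2^{m-2}]$ \cite[Theorem 3.1 and its proof]{FS97}.
\item When $b^+>1$, each basic class after such a transform is the sum of an old basic class and a rational multiple of the fiber. The basic classes of $E(n)$ are multiples of its fiber \cite[\S 8]{FS97}.
\end{itemize}
Put $\varepsilon_1=\varepsilon_2=2$, $\varepsilon_i=1$ for $i\geq 3$, and $m_i=\varepsilon_id_i$.

\begin{proposition}\label{logtr}
The manifold $Z$ is diffeomorphic to the result of logarithmic transforms of multiplicities $m_1,\ldots,m_n$ in $n$ disjoint cusp neighborhoods of $E(n)$. It is simply-connected, and it satisfies the hypotheses of Theorem \ref{min}.
\end{proposition}

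\begin{proof}
We first move the fixed points into the caps. Divide their $k$ images in $N$ into groups of sizes $k_1,\ldots,k_n$. Join the points of the $i$-th group to the $i$-th boundary torus by disjoint arcs which avoid the two exceptional circles. A regular neighborhood of this torus and these arcs is a collar $Q_i\cong T^2\times[0,1]$. Away from the fixed points, the part of $M$ over $Q_i$ is a principal circle bundle. It is determined by its Euler numbers around the $k_i$ points and on one boundary torus. The same description applies to $\nu(I_{k_i})$ minus a neighborhood of a smooth fiber, and the numbers agree by Lemma \ref{glue}. So these two manifolds are equivariantly diffeomorphic. The diffeomorphism can be chosen to extend the one in Lemma \ref{glue}, since every map from the boundary torus to $S^1$ extends over $Q_i$. Hence the union of $D_i$ and the part of $M$ over $Q_i$ is a copy of $E^\circ$.

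Let $M'$ be the rest of $M$. Its circle action has no fixed points, and has Euler number zero over every boundary torus. As we have only removed collars, we may identify its orbit space with $N$ again, with the same exceptional circles. Cut $N$ into the mapping tori $N_i$ of $B_i\cap B^\circ$ and the product $N_0=B_0\times S^1$, where $B_0$ is the sphere with $n$ holes left by removing the $B_i$. The Euler number over each cutting torus is zero. These tori generate $H_2(N_0)$, so the part of $M'$ over $N_0$ is $Z_0\cong B_0\times T^2$. Let $Z_i$ be the union of the part over $N_i$ and the $i$-th copy of $E^\circ$.

The manifold $N_i$ is the solid torus $B_i\times S^1$ minus a neighborhood of the torus knot $J_i$ traced by the marked points. Let $c_i$ be the class of $\partial B_i$, and let $\theta$ be the class of the circle factor of $N_0$. Then $J_i$ is parallel to a boundary curve of class $d_i\theta\pm q_ic_i$. Extend the circle bundle over the neighborhood of $J_i$, which is possible as the Euler number is zero. Over the solid torus we obtain $T^2\times D^2$ with a linear circle action, whose meridian disc covers $B_i$ with degree $\varepsilon_i$. The preimage $F_i$ of $J_i$ is parallel to a linear torus in the boundary, and it meets the meridian disc $\varepsilon_id_i=m_i$ times. Thus $F_i$ is a smooth fiber of an elliptic fibration of $T^2\times D^2$ with a central fiber of multiplicity $m_i$, and
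\begin{equation}\label{Zi}
Z_i\cong\big(T^2\times D^2\setminus\nu(F_i)\big)\cup_{\partial\nu(F_i)}E^\circ .
\end{equation}
By the extension property of $E^\circ$, we may take this gluing to preserve fibers. So $Z_i$ is the result of a logarithmic transform of multiplicity $m_i$ on a smooth fiber of $E^\circ$, and we may take that fiber in a cusp neighborhood. Undoing the $n$ transforms leaves $B_0\times T^2$ with $n$ copies of $E^\circ$ attached. This is $E(n)$, again by the extension property.

We now compute $\pi_1(Z)$. By \eqref{Zi}, $\pi_1(Z_i)=\pi_1(T^2\times D^2)/\pi_1(F_i)$. This is the quotient of $\pi_1(\partial Z_i)=\Z^3$ by the class of an orbit and by lifts of $\varepsilon_ic_i$ and $d_i\theta\pm q_ic_i$. Hence $\pi_1(Z)$ is generated by $c_1,\ldots,c_n$ and the central element $\theta$. We have $c_i=1$ for $i\geq3$, $c_1^2=c_2^2=1$, and $c_1\cdots c_n=1$. So $c_1=c_2=:c$, and the remaining relations read
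\[
\theta^{d_1}=1,\qquad \theta^{d_2}=c,\qquad \theta^{d_i}=1\quad(i\geq 3).
\]
As $d_1$ is odd, $\theta$ has odd order. Its power $c$ has order at most $2$, so $c=1$. Then $\theta=1$, because the $d_i$ have no common factor.

Finally, the basic classes of $Z$ are rational combinations of the tori $F_i$ and $\{\mathrm{pt}\}\times T^2\subset Z_0$. All of these are preimages of loops in $N$, and the image of the $I_k$ fiber in $N$ is a circle. Loops in a 3-manifold can be moved off each other and off that circle. So these tori span an isotropic subspace orthogonal to all components of the $I_k$ fiber.
\end{proof}

\section{The topology of the final blowdown}\label{s5}

We apply Section \ref{s2} to the configuration of Proposition \ref{sympl}, with $s_\pm=S\cap C_\pm$. Note that both blown-up points of $C$ lie on $C_-$, while the two intersections that remain in the chain lie on $C_+$.

\begin{proposition}\label{pi1}
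The complement of $\mathcal W_k$ in $X$ is simply-connected. Hence so is $Y$.
\end{proposition}

\begin{proof}
Let $G=\pi_1(X\setminus\mathcal W_k)$, with base point near $C_+\cap A_1$. Let $H\subset G$ be the image of the fundamental group of the lens space. It is finite cyclic, generated by a meridian of $S$. Since $X$ is simply-connected, $H$ normally generates $G$. We will show that $H$ is normal.

The set $Z\setminus\Gamma$ is obtained from $X\setminus\mathcal W_k$ by deleting surfaces, so its fundamental group surjects onto $G$. Each $D_i\setminus S$ is fibered over a disc, and every fiber has a reduced component. So $\pi_1(D_i\setminus S)$ is generated by loops in one fiber, which we may take in the boundary. Therefore $G$ is generated by the image of $\pi_1(V\setminus\Gamma)$ and by one loop $\tau$ which crosses the gluing locus once. We choose $\tau$ to run along the $I_k$ fiber.

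Let $V_1$ be the part of $V$ over a small disc around $t=1$. The complement of the central fiber in $V_1$ is an annulus bundle over a punctured disc, and is homotopy equivalent to a small torus around $C_+\cap A_1$. The surface $S\cap V_1$ consists of two discs, transverse to $C_+$ and to $C_-$. Thus $\pi_1(V_1\setminus\Gamma)$ is generated by the group $\Lambda\cong\Z^2$ of that torus and by meridians $g_\pm$ of $S$ near $s_\pm$, where we base all loops by paths along the central fiber. The meridians $h_\pm$ of $C_\pm$ lie in $\Lambda$.

The points $s_+$ and $C_+\cap A_1$ are not blown up, so $g_+$ and $\Lambda$ map into $H$, and $g_+$ generates $H$. The exceptional sphere over $s_-$ has meridian $g_-h_-$, and it is not part of the chain. So $g_-=h_-^{-1}$ in $G$. It follows that the image of $\pi_1(V_1\setminus\Gamma)$ in $G$ is exactly $H$.

A general fiber of $V\setminus\Gamma\to B^\circ$ is a twice-punctured annulus. Taking it inside $V_1$, we see that the image of its fundamental group in $G$ lies in $H$ and contains a meridian of $S$. So this image equals $H$. The map $V\setminus\Gamma\to B^\circ$ is a fiber bundle away from finitely many fibers, and hence $\pi_1(V\setminus\Gamma)$ normalizes $H$.

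Next, $g_-$ is conjugate to $g_+$ in $G$, since both are meridians of $S$. So $h_-=g_-^{-1}$ has the same order as $g_+$, and it generates $H$. The discs $C_+$ and $C_-$ form the sphere $C$, and $\tau$ runs along $C$ from one to the other. Thus $\tau$ conjugates one of $h_+,h_-\in H$ to the other. Both therefore generate $H$, and $\tau$ normalizes $H$.

We conclude that $G=H$ is cyclic, generated by a meridian of $S$. The torus $f$ meets the chain transversally in a single point, which lies on $S$. So this meridian is null-homologous in $X\setminus\mathcal W_k$, and $G=1$.
\end{proof}

\begin{corollary}\label{exotic}
For any data satisfying \eqref{data} with $\delta\in\{0,1\}$, the manifold $Y$ is a minimal symplectic exotic
\[
(2n-1)\CP\#(10n-2j-\delta)\CPb .
\]
It is obtained from a blow-up of $E(n)$ by rationally blowing down first the disjoint chains $[m_i+2,2^{m_i-2}]$ with $m_i\geq 2$, and then the chain $\mathcal W_k$.
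\end{corollary}

\begin{proof}
By Proposition \ref{logtr}, $b^+(Z)=2n-1$ and $b^-(Z)=10n-1$. So \eqref{betti} gives the stated Betti numbers. The manifold $Y$ is minimal by Theorem \ref{min}, and simply-connected by Proposition \ref{pi1}.

If $\delta=0$, the signature of $Y$ is odd, and so is its intersection form. If $\delta=1$, let $E$ be the exceptional sphere over the double point of $S$. The class $E-2f$ is orthogonal to the chain, so it comes from $H_2(X\setminus\mathcal W_k,\Z)$. It has square $-1$, and the form is odd again. By Freedman's theorem \cite{F82}, $Y$ is homeomorphic to the stated connected sum. It is not diffeomorphic to it, because that connected sum has $b^+>1$ and a metric of positive scalar curvature, and so has no basic classes.

The last assertion follows from Proposition \ref{logtr}. Smoothly, the blow-ups from $Z$ to $X$ are connected sums with $\CPb$, and these can be made before the first round of blowdowns.
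\end{proof}

\section{Exotic $3\CP\#b^-\CPb$ for $b^-=6,5,4$, and larger $b^+$}\label{s6}

We take $n=2$. Each box lists $K_Y^2$, data satisfying \eqref{data}, the starting manifold, the two Wahl chains of the first round, and the Wahl chain of the second round.

\begin{framed}
\noindent\textbf{(1)} $K^2=13$, $b^-=6$; \ $(d_1,d_2)=(3,4)$, $(k_1,k_2)=(7,7)$, $\delta=0$.

\noindent $K3\#27\CPb$; \ $[8,2^4]$ and $[10,2^6]$; \ then $[15,17,2^{12},3,2^{13}]$.
\end{framed}

\begin{framed}
\noindent\textbf{(2)} $K^2=14$, $b^-=5$; \ $(d_1,d_2)=(3,4)$, $(k_1,k_2)=(8,8)$, $\delta=1$.

\noindent $K3\#30\CPb$; \ $[8,2^4]$ and $[10,2^6]$; \ then $[17,19,2^{14},3,2^{15}]$.
\end{framed}

\begin{framed}
\noindent\textbf{(3)} $K^2=15$, $b^-=4$; \ $(d_1,d_2)=(3,5)$, $(k_1,k_2)=(9,7)$, $\delta=0$.

\noindent $K3\#31\CPb$; \ $[8,2^4]$ and $[12,2^8]$; \ then $[17,19,2^{14},3,2^{15}]$.
\end{framed}

For instance, in \textbf{(3)} the chains have lengths $5$, $9$ and $32$, and $b^-=19+31-46=4$. Corollary \ref{exotic} applied to these three boxes proves Theorem \ref{main3}. Propositions \ref{sympl} and \ref{logtr} applied to \textbf{(3)} prove Theorem \ref{mainconf}.

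\begin{proof}[Proof of Theorem \ref{maingen}]
Write $10n-b^-=2j+\delta$ with $\delta\in\{0,1\}$. Then $n\leq j\leq 4n$, and $\delta=0$ if $j=4n$. We choose $d_1,\ldots,d_n$ with sum $j$ as follows.
\begin{itemize}
\item If $n\nmid j$, let the $d_i$ take two consecutive values.
\item If $j=n$, let all $d_i$ be $1$.
\item If $j=nd$ with $d=2,3,4$, take $(d-1,d+1,d,\ldots,d)$ when $n\geq3$. When $n=2$, take $(1,3)$, $(1,5)$, $(3,5)$ respectively.
\end{itemize}
In all cases $1\leq d_i\leq 5$ and the $d_i$ have no common factor. We reorder them so that $d_1$ is odd.

It remains to write $k=2j+2\delta$ as a sum of integers $k_i$ with $1\leq k_i\leq 12-\max(3,d_i)$. As $k\geq n$, this is possible provided that
\[
2j+2\delta\leq 12n-\sum_i\max(3,d_i).
\]
If all $d_i\geq 3$, the inequality says $3j+2\delta\leq 12n$, which holds. Otherwise $j\leq 3n$ and $\sum_i\max(3,d_i)\leq 3n+2$, and it follows from $6n+2\leq 9n-2$. So \eqref{data} is satisfied, and Corollary \ref{exotic} applies.
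\end{proof}

\begin{remark}\label{limits}
The conditions $j+k\leq 12n$ and $k=2(j+\delta)$ give $K_Y^2=2j+\delta-1\leq 8n-1$. Hence this construction cannot reach signature $0$. It also makes sense for $n=1$, with $t=\infty$ outside the only disc $B_1$. There $d_1=4$, $k_1=8$, $\delta=0$ gives a manifold $Y$ with $b^+=1$ and $b^-=2$. However, the degree along the mapping torus defines a surjection $\pi_1(Y)\to\Z/d_1$, and there is no second disc whose $d_2$ could kill it. So we do not obtain an exotic $\CP\#2\CPb$.
\end{remark}

\end{document}
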